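\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\demo}{{\it Proof. }}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}

\title{\Large Sharp bounds for subgroup conjugacy separability\\ in virtually free and cubulated hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated virtually free group or, more generally, a cubulated hyperbolic group. We prove that two non-conjugate quasiconvex subgroups of $G$, whose cores have at most $n$ vertices, have different numbers of fixed points in some action of $G$ on $O(n)$ points. If one subgroup is not conjugate into the other, this is witnessed by a subgroup of polynomial index and by a quotient of order $n^{O(n)}$. The bounds $O(n)$ and $n^{O(n)}$ are optimal for every such $G$ that is not virtually cyclic.
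\end{abstract}

\section{Introduction}

A residual property says that some information about a group can be read in its finite quotients. It is then natural to ask how large these quotients must be. We answer this question for two properties introduced by O.~Bogopolski and F.~Grunewald in~\cite{BG}. We write $K^g=g^{-1}Kg$, and we say that $K$ is {\it conjugate into} $H$ if $K^g\leqslant H$ for some $g$.

\begin{defn}{\rm
Let $H,K\leqslant G$ and let $\phi$ be a homomorphism from $G$ onto a finite group. It {\it distinguishes} $H$ and $K$ if $\phi(H)$ and $\phi(K)$ are not conjugate. It {\it into-separates} $K$ from $H$ if $\phi(K)$ is not conjugate into $\phi(H)$.

The group $G$ is {\it subgroup conjugacy separable} (SCS) if any two non-conjugate finitely generated subgroups can be distinguished. It is {\it subgroup into-conjugacy separable} (SICS) if, for finitely generated $H$ and $K$, one can into-separate $K$ from $H$ whenever $K$ is not conjugate into $H$.}
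\end{defn}

{\bf Qualitative results.} The main theorems of~\cite{BG} establish both properties for free groups, and for fundamental groups of finite trees of finite groups that satisfy a normalizer condition. The SCS-property is also known for
\begin{enumerate}
\item[--] virtually polycyclic groups (F.~Grunewald and D.~Segal~\cite{GS});
\item[--] all finitely generated virtually free groups (S.~Chagas and P.~Zalesskii~\cite{CZ1});
\item[--] orientable surface groups (O.~Bogopolski and K.-U.~Bux~\cite{BB1});
\item[--] limit groups and hyperbolic 3-manifold groups (Chagas and Zalesskii~\cite{CZ2,CZ3});
\item[--] quasiconvex subgroups of hyperbolic virtually compact special groups (see~\cite{CZ2}; for the torsion-free case, including SICS, see also~\cite{BB2}; for finite subgroups see M.~Boggi and P.~Zalesskii~\cite{BZ}).
\end{enumerate}
For subgroups of infinite index in a free group, M.~Buran~\cite{Bu} obtained separation in alternating quotients by counting fixed points in random coverings.

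\medskip

{\bf Quantitative results.} Bounds have been studied for residual finiteness~\cite{BR}, for conjugacy separability~\cite{LLM}, and for subgroup separability~\cite{HP,LMP,BK}. We know of no comparable results for SCS or SICS, even in free groups. The construction of~\cite{BG} for free groups is effective. However, it uses graphs whose girth exceeds the lengths of the generators of $K$, so the resulting index is exponential.

To state our bounds we need a way to measure subgroups. Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$, and let $d$ be the edge-path metric on the vertices of $X$.

\begin{defn}{\rm
The {\it size} $\|H\|$ of a subgroup $H\leqslant G$ is the least number of $H$-orbits of vertices in a nonempty convex $H$-invariant subcomplex of $X$.

The {\it length} $\ell(K)$ of a finitely generated subgroup $K$ is the least integer $\ell\geqslant1$ such that, for some vertex $x$, the elements $k\in K$ with $d(x,kx)\leqslant\ell$ generate $K$.}
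\end{defn}

A subgroup $K$ of finite size is finitely generated, and a connected set of orbit representatives shows that $\ell(K)\leqslant2\|K\|$. If $G$ is hyperbolic, then the subgroups of finite size are exactly the quasiconvex ones~\cite{Hag,SW}. If $X$ is a tree and $H=\langle h_1,\dots,h_k\rangle$, then $\|H\|\leqslant1+\sum d(x,h_ix)$. For a free group acting on its Cayley tree, $\|H\|$ is the number of vertices in the Stallings core of $H$.

We call the pair $(G,X)$ {\it admissible} in each of the following two cases.
\begin{enumerate}
\item[(a)] $G$ is hyperbolic.
\item[(b)] $G=W\rtimes A$, where $W$ is a finitely generated right-angled Coxeter group, $A$ is a finite group acting on its defining graph, and $X$ is the Davis complex of $W$. We call such $G$ an {\it extended Coxeter group}.
\end{enumerate}
Case (a) includes all finitely generated virtually free groups, acting on their Bass--Serre trees, and the groups of closed hyperbolic surfaces. In these groups every finitely generated subgroup has finite size. The main results are the following.

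\begin{thm}\label{scs}
For every admissible pair $(G,X)$ there is a constant $C$ with the following property. Any two non-conjugate subgroups of size at most $n$ have different numbers of fixed points in some action of $G$ on at most $Cn$ points.
\end{thm}

\begin{thm}\label{sics}
For every admissible pair $(G,X)$ there is a constant $C$ with the following property. Let $\|H\|=m<\infty$ and $\ell(K)=\ell$, and suppose that $K$ is not conjugate into $H$. Then $H$ lies in a subgroup of index at most
$$\min\{(2m\ell)^C,\ C^{\ell}m\}$$
which contains no conjugate of $K$. Moreover, $K$ is into-separated from $H$ in a quotient of order at most $(2m\ell)^{Cm}$.
\end{thm}

For free groups we obtain explicit constants.

\begin{thm}\label{free}
Let $H,K$ be finitely generated subgroups of a free group $F$ of finite rank $r\geqslant2$.

{\rm(1)} If $H$ and $K$ are non-conjugate and have size at most $n$, then they have different numbers of fixed points in an action of $F$ on at most $3n$ points, whose image has order at most $6^n\,n!$.

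{\rm(2)} If $K$ is not conjugate into $H$, then $H$ lies in a subgroup of index at most $512\,\|H\|\,(\|K\|+r)^3$ which contains no conjugate of $K$.
\end{thm}

The next theorem gives the lower bounds.

\begin{thm}\label{lower}
{\rm(1)} Let $G$ be as in {\rm(a)} and not virtually cyclic. There is a constant $c$ such that for every $n\geqslant2$ there are subgroups $H<K$ of size at most $cn$ with the following properties: $K$ is not conjugate into $H$, and $H,K$ have the same image in every quotient of order less than $n!$. For a free group acting on its Cayley tree, one can take $c=1$ and $K=G$.

{\rm(2)} There are $c,C>0$ such that, for $m\geqslant2$ and $\ell\geqslant\exp(C\log^5m)$, every non-abelian free group of finite rank has subgroups $H,K$ with the following properties: $\|H\|=m$, $\ell(K)\leqslant\ell$, $K$ is not conjugate into $H$, and no quotient of order at most $\ell^{cm}$ into-separates $K$ from $H$.
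\end{thm}

Consider all pairs of subgroups of size at most $n$. Let ${\rm Scs}(n)$ be the least $N$ such that every non-conjugate pair is distinguished in a quotient of order at most $N$. Define ${\rm Deg}(n)$ in the same way, using permutation groups of degree at most $N$. Define ${\rm Sics}(n)$ like ${\rm Scs}(n)$, using into-separation. The theorems above immediately give the growth of all three functions.

\begin{cor}
Let $G$ be as in {\rm(a)} and not virtually cyclic. Then
$${\rm Deg}(n)=\Theta(n),\qquad {\rm Scs}(n)=n^{\Theta(n)},\qquad {\rm Sics}(n)=n^{\Theta(n)}.$$
For a non-abelian free group, $n\leqslant{\rm Deg}(n)\leqslant3n$ and $n!\leqslant{\rm Scs}(n)\leqslant6^n\,n!$.
\end{cor}

Two points remain open. First, we do not determine the optimal {\it index} in Theorem~\ref{sics}. In particular, we do not know whether $O(\|H\|+\|K\|)$ suffices in free groups. Second, Theorem~\ref{lower} shows for free groups that the two-parameter bound $(2m\ell)^{Cm}$ is optimal, up to the value of $C$, when $\ell\leqslant m^{O(1)}$ and when $\ell\geqslant\exp(C\log^5m)$. It does not settle the range in between.

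\medskip

{\bf Methods.} For Theorem~\ref{scs} we construct a family of actions of linear degree. The parameters are permutations of three letters, attached to the walls of the core of $H$. We show that the number of fixed points of $H$ has a component which involves all parameters at once, while that of $K$ has none. This combines the idea of counting graph homomorphisms, due to L.~Lov\'asz~\cite{Lov}, with the Efron--Stein decomposition of functions~\cite{ES}.

For Theorem~\ref{sics} we compare a subgroup with its image under a retraction, as in~\cite{RZ,CZ2}. We detect the difference by traces modulo a prime; compare~\cite{LLM}. The retraction comes from the reflection trick of P.~Scott~\cite{Scott} and F.~Haglund~\cite{Hag}, which A.~Minasyan~\cite{Min} has applied to virtually free groups. Both theorems are proved first in case (b). Case (a) follows from a refinement of the Haglund--Wise embedding~\cite{HW} which creates no new conjugacies between subgroups.

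Section~2 contains auxiliary statements. Free groups are treated in Section~3, extended Coxeter groups in Section~4, and hyperbolic groups in Section~5. The lower bounds are proved in Section~6.

\section{Auxiliary statements}

We write $\fix_L(\Omega)$ for the number of points of $\Omega$ fixed by all elements of $L$. A subgroup is {\it separable} if it is an intersection of subgroups of finite index.

\begin{lem}\label{hopf}
If $H$ is separable in $G$ and $H^g\leqslant H$, then $H^g=H$. Consequently, if each of $H,K$ is conjugate into the other, then they are conjugate.
\end{lem}

\demo In each finite quotient the images of $H^g$ and $H$ are nested and have the same order, so they coincide. Both subgroups are separable, hence they are equal. $\Box$

\subsection{Degenerate functions}

Let $E$ be a finite set. A real function of $\tau=(\tau_e)\in S_3^E$ is called {\it degenerate} if it is a sum of functions, each of which is independent of at least one coordinate. For $E=\emptyset$, only the zero function is degenerate.

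Let ${\rm Av}_e$ denote averaging over $\tau_e$, and put $\Delta=\prod_{e\in E}(1-{\rm Av}_e)$. The operator $\Delta$ annihilates degenerate functions, and $f-\Delta f$ is always degenerate. So $f$ is degenerate if and only if $\Delta f=0$. In particular, a product of non-degenerate functions of disjoint sets of variables is non-degenerate.

\begin{lem}\label{graph}
Let $\Theta$ be a finite graph with edge set $E$, each edge $e$ being oriented from $i(e)$ to $t(e)$. For $\tau\in S_3^E$, let $c_\Theta(\tau)$ be the number of maps $f$ from the vertex set to $\{1,2,3\}$ such that
$$f(t(e))=\tau_e f(i(e))\ \text{ for all }e\in E,\qquad f(v)=1\ \text{ for all $v$ of valency }1.$$
Then $c_\Theta$ is non-degenerate.
\end{lem}

\demo Let $U\subset\mathbb R^3$ be the plane of vectors with coordinate sum zero, and let $u_1,u_2,u_3$ be the orthogonal projections of the standard basis to $U$. For $\sigma\in S_3$, the indicator of the equality $\sigma i=j$ equals $\langle\sigma u_i,u_j\rangle+\frac13$, and its average over $\sigma$ is $\frac13$. Hence $\Delta c_\Theta(\tau)$ is the value at $M_e=\tau_e|_U$ of the multilinear form
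$$\Phi\bigl((M_e)_{e\in E}\bigr)=\sum_f\prod_{e\in E}\langle M_eu_{f(i(e))},u_{f(t(e))}\rangle,\qquad M_e\in{\rm End}(U).$$
Here $f$ runs over all maps which equal $1$ at the vertices of valency $1$.

The elements of $S_3$ span ${\rm End}(U)$, so it suffices to show that $\Phi\neq0$. Put $y=(2,-1,-1)$, and let every $M_e$ be the map $z\mapsto\langle z,y\rangle y$. Then the sum becomes a product over the vertices. A vertex of valency $1$ contributes $2$, and a vertex of valency $k\neq1$ contributes $2^k+2(-1)^k\neq0$. $\Box$

\subsection{Walls}

We call the hyperplanes of a CAT(0) cube complex {\it walls}, and we regard halfspaces and convex subcomplexes as sets of vertices. A wall {\it crosses} a subcomplex if it separates two of its vertices.

For a set $\M$ of walls, let $d_\M(x,y)$ be the number of walls in $\M$ that separate $x$ from $y$. Collapsing all other walls gives a CAT(0) cube complex, the {\it restriction quotient} \cite[Section~2.3]{CS}. Its set of walls is $\M$, and its vertices are the classes of the relation $d_\M=0$.

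An automorphism $g$ {\it skewers} a wall if $g\hh\subsetneq\hh$ for one of its halfspaces $\hh$. A group skewers a wall if one of its elements does. A subgroup of finite index skewers the same walls as the whole group. The following facts go back to M.~Sageev; see~\cite{CS}.

\begin{lem}\label{skewer}
Let a finitely generated group $L$ act on a finite-dimensional CAT(0) cube complex. Let $x$ be a vertex and $\M$ an $L$-invariant set of walls.

{\rm(1)} The walls skewered by $L$ form finitely many $L$-orbits. Each of them crosses every nonempty $L$-invariant subcomplex.

{\rm(2)} $L$ skewers a wall of $\M$ if and only if the numbers $d_\M(x,gx)$, $g\in L$, are unbounded.

{\rm(3)} Suppose that $L$ skewers no wall of $\M$, and that no element of $L$ swaps the halfspaces of a wall of $\M$. Then there is a vertex $y$ with $d_\M(y,gy)=0$ for all $g\in L$.
\end{lem}

\demo Since $L$ is finitely generated, the walls that separate two points of $Lx$ form finitely many $L$-orbits.

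Suppose that $g\hh\subsetneq\hh$. Any two vertices are separated by only finitely many walls, so $x\in g^i\hh\setminus g^{i+1}\hh$ for some $i\in\mathbb Z$. Thus the wall of $\hh$ separates $g^{-i}x$ from $g^{-i-1}x$, and at least $j$ of its translates separate $x$ from $g^jx$. This proves (1) and one implication in (2).

Conversely, suppose that the numbers in (2) are unbounded. The number of pairwise crossing walls is bounded by the dimension. By Ramsey's theorem, there are arbitrarily long chains of strictly nested halfspaces whose walls lie in $\M$ and separate two points of $Lx$. In a long enough chain, two halfspaces lie in the same $L$-orbit. This proves (2).

In (3), the group $L$ has a bounded orbit in the restriction quotient, and so it stabilizes a cube there. By assumption, we can choose one halfspace for each wall of this cube in an $L$-invariant way. This choice determines a fixed vertex. $\Box$

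\section{SCS- and SICS-bounds for free groups}

\subsection{Notations}

We use labeled graphs as in~\cite{St}. All maps of graphs preserve labels and orientations. We identify $F$-sets with coverings of the rose with $r$ petals.

For a finitely generated $H\neq1$, let $\Core(H)$ be the quotient by $H$ of its minimal subtree. It has $\|H\|$ vertices, all of valency at least $2$. The core of the trivial group is one vertex. The number of fixed points of $H$ in a covering $Z$ equals the number of maps $\Core(H)\to Z$. A subgroup $K$ is conjugate into $H$ if and only if there is a map $\Core(K)\to\Core(H)$. By adding edges, one can complete $\Core(H)$ to a covering with the same vertex set.

\subsection{Proof of Theorem~\ref{free}(1)}

We choose the names so that $\Core(H)$ has at least as many edges as $\Core(K)$. If the numbers of edges are equal, we also require that $K$ is not conjugate into $H$. This is possible by Lemma~\ref{hopf}, since finitely generated subgroups of $F$ are separable. Then $H\neq1$.

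Let $E$ be the edge set of $\Core(H)$, and complete $\Core(H)$ to a covering $Z$ with the same vertices. For $\tau\in S_3^E$, define a 3-sheeted covering $Z_\tau\to Z$ as follows. The lifts of an edge $e$ go from $(i(e),j)$ to $(t(e),\tau_ej)$, $j=1,2,3$, where we put $\tau_e=1$ for $e\notin E$. The group $F$ acts on the vertices of $Z_\tau$ through a subgroup of $S_3\wr S_{\|H\|}$. This gives the required bounds on degree and order.

The number $\fix_K(Z_\tau)$ is the sum, over all maps $f:\Core(K)\to Z$, of the number of lifts of $f$ to $Z_\tau$. The summand for $f$ depends only on those $\tau_e$ for which $e$ lies in the image of $f$. If this image contained $E$, then the two cores would have equally many edges and $f$ would map into $\Core(H)$. We have excluded this. So $\fix_K(Z_\tau)$ is a degenerate function of $\tau$.

A map $\Core(H)\to Z$ whose image contains $E$ is an automorphism of $\Core(H)$, and it has $c_{\Core(H)}(\tau)$ lifts. Hence $\fix_H(Z_\tau)$ is a positive multiple of $c_{\Core(H)}$ plus a degenerate function. By Lemma~\ref{graph}, it is non-degenerate. Therefore $\fix_H(Z_\tau)\neq\fix_K(Z_\tau)$ for some $\tau$. $\Box$

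\subsection{Proof of Theorem~\ref{free}(2)}

Put $n=\|K\|$, and complete $\Core(H)$ to a covering $Z$ with the same vertices. After conjugating $H$, we may assume that $H=\pi_1(\Core(H),v)\leqslant\pi_1(Z,v)$.

Every map $f:\Core(K)\to Z$ sends some edge outside $\Core(H)$. Choose a cyclically reduced loop in $\Core(K)$ which passes through this edge and uses each edge at most twice. Let $\gamma_f$ be its image in $Z$. A map $f$ is determined by the image of any one edge, and $\Core(K)$ has at most $n$ edges with a given label. So all loops $\gamma_f$ together pass through any given edge of $Z$ at most $2n$ times.

Choose a prime $p$ with $4(n+r)<p<8(n+r)$. Choose distinct lines $U_a\subset\mathbb F_p^2$, indexed by the generators of $F$ and their inverses. Let $P_a$ be the projection onto $U_a$ along $U_{a^{-1}}$. To an edge $e$ of $Z$ with label $a$ we assign a variable $x_e$ and the matrix
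$$x_eP_a+x_e^{-1}P_{a^{-1}}.$$
It has determinant $1$, and its inverse is $x_eP_{a^{-1}}+x_e^{-1}P_a$.

Let $T_f(x)$ be the trace of the product of these matrices along $\gamma_f$. Suppose that $\gamma_f$ has label $a_1\dots a_k$ and passes $n_e$ times through $e$. The coefficient of $\prod x_e^{n_e}$ in $T_f$ is $\tr(P_{a_1}\cdots P_{a_k})$. It is nonzero, because the projections have rank one and $a_{i+1}\neq a_i^{-1}$ for all $i$ modulo $k$.

Put $y_e=x_e$ for the edges of $\Core(H)$, and let $y_e$ be a new variable for every other edge. Then $\prod_f(T_f(x)-T_f(y))$ is a nonzero Laurent polynomial, in which each variable has exponents between $-2n$ and $2n$. Since $p-1>4n$, it is nonzero at some point with coordinates in $\mathbb F_p^*$.

This point gives two homomorphisms $\pi_1(Z,v)\to SL_2(\mathbb F_p)$ which agree on $H$. The subgroup $D$ on which they agree has index at most $\|H\|p^3$ in $F$. If $D$ contained a conjugate of $K$, then some $\gamma_f$ would be freely homotopic in $Z$ to a loop from $D$. This would give $T_f(x)=T_f(y)$ at the chosen point, a contradiction. $\Box$

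\section{SCS- and SICS-bounds for extended Coxeter groups}

\subsection{Notations}

Let $W$ be the right-angled Coxeter group of a finite simplicial graph with vertex set $S$, adjacent generators being the commuting ones. Let a finite group $A$ act on this graph, not necessarily faithfully, and put $\Gamma=W\rtimes A$. The Davis complex $\Sigma$ has vertex set $W$ and edges $\{x,xs\}$ with labels $s\in S$. The group $\Gamma$ acts on it by $(wa)x=w\,a(x)$.

We write $\lk(s)$ for the set of neighbors of $s$, $\st(s)=\lk(s)\cup\{s\}$, and $W_J=\langle J\rangle$ for $J\subseteq S$. We use the following standard facts; see~\cite{Davis}.
\begin{enumerate}
\item[--] Deleting the letters outside $J$ defines a retraction $W\to W_J$, and $W_I\cap W_J=W_{I\cap J}$.
\item[--] The edges dual to the wall of $\{x,xs\}$ are the edges $\{xw,xws\}$ with $w\in W_{\lk(s)}$, and $xw$ lies on the same side as $x$. So this wall has a label $s$. Its stabilizer in $W$ is $xW_{\st(s)}x^{-1}$. Crossing walls have adjacent labels.
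\item[--] The {\it reflection} in this wall is $\sigma=xsx^{-1}$. If the wall separates $y$ from $z$, then $d(y,\sigma z)<d(y,z)$.
\item[--] $W$ is residually a finite $2$-group. Indeed, its geometric representation embeds it in the congruence subgroup of level $2$ of $GL_{|S|}(\mathbb Z)$.
\end{enumerate}

\subsection{Folding onto a convex subcomplex}\label{fold}

Let $H\leqslant\Gamma$ preserve a nonempty convex subcomplex $Y$, with $m<\infty$ orbits of vertices. For $y\in Y$ and $s\in S$, put $y*s=ys$ if $ys\in Y$, and $y*s=y$ otherwise. A square that meets $Y$ meets it in a vertex, in an edge, or in the whole square. Hence $*$ extends to a right action of $W$ on $Y$.

Since $Y$ is connected, there is a unique map $\pi:W\to Y$ which is the identity on $Y$ and satisfies $\pi(xs)=\pi(x)*s$. It is $H$-equivariant, it does not increase distances, and
\begin{equation}\label{letters}
\pi(xW_J)\subseteq\pi(x)W_J\qquad\text{for all }x\in W,\ J\subseteq S.
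\end{equation}

Put $R=\{u\in W\mid\pi\circ u=\pi\}$. If $\pi(x)=\pi(x')$, then $\pi(xw)=\pi(x'w)$ for all $w$, and so $x'x^{-1}\in R$. Thus every vertex has a unique expression $uy$ with $u\in R$, $y\in Y$. We call the sets $uY$ {\it tiles}. The group $H$ normalizes $R$, we have $R\cap H=1$, and $H$ is the stabilizer of $Y$ in $RH$. Let $\theta:RH\to H$ be the retraction with kernel $R$. Then
\begin{equation}\label{equiv}
\pi(gx)=\theta(g)\pi(x)\qquad\text{for }g\in RH.
\end{equation}
Since $RH$ has $m$ orbits of vertices, its index in $\Gamma$ is at most $|A|m$. So $H$ is a retract of a finite index subgroup of a residually finite group. In particular, $H$ is separable in $\Gamma$.

A {\it mirror} is a wall whose reflection lies in $R$. The set of mirrors is $RH$-invariant. The map $\pi$ collapses exactly the edges dual to mirrors. Every other edge lies in a tile and is sent to one of its $R$-translates. As tiles are convex, two vertices lie in the same tile if and only if no mirror separates them.

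\begin{lem}\label{orbits}
If two walls cross $Y$ and lie in the same $RH$-orbit, then they lie in the same $H$-orbit.
\end{lem}

\demo It suffices to show that if $\mm$ and $u\mm$ cross $Y$, where $u\in R$, then $u\mm=\mm$. Let $\{y,ys\}$ and $\{y',y's\}$ be edges of $Y$ dual to $\mm$ and $u\mm$. Then $y'\in uyW_{\st(s)}$. By~(\ref{letters}), $y'=\pi(y')\in yW_{\st(s)}$. So the two edges are dual to the same wall. $\Box$

\medskip

We will work in the subgroup
$$D=(R\cap[W,W])\,H,\qquad |\Gamma:D|\leqslant2^{|S|}|A|\,m.$$

\begin{lem}\label{tile}
If a finitely generated subgroup $L\leqslant D$ skewers no mirror, then $L$ is conjugate to $\theta(L)$.
\end{lem}

\demo We first show that no element of $D$ swaps the halfspaces of a mirror. Let $\varepsilon(x)$ be the image of $x\pi(x)^{-1}\in R$ in $W/[W,W]=(\mathbb Z/2)^S$. Along an edge with label $s$, only the $s$-coordinate of $\varepsilon$ can change, and it changes exactly when the edge is dual to a mirror. If $g\in D$ has image $a\in A$, then $\varepsilon(gx)=a(\varepsilon(x))$.

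Suppose that $g$ swaps the halfspaces of a mirror dual to $\{x,xs\}$. Then $a(s)=s$, so $\varepsilon(gx)$ and $\varepsilon(x)$ have the same $s$-coordinate. On the other hand, $gx\in xsW_{\lk(s)}$, so these coordinates differ. This is a contradiction.

By Lemma~\ref{skewer}(3), $L$ now stabilizes a tile $uY$, $u\in R$. Hence $L^u\leqslant H$ and $L^u=\theta(L^u)=\theta(L)$. $\Box$

\subsection{A family of actions of bounded degree}

\begin{lem}\label{two}
If $L\leqslant W$ does not stabilize a wall $\mm$, then there is an epimorphism $L\to\mathbb Z/2$ which is trivial on the stabilizer of $\mm$ in $L$.
\end{lem}

\demo Let $P$ be the stabilizer of $\mm$ in $W$, and let $\kappa:W\to P$ be a retraction. Take $g\in L\setminus P$ and a homomorphism $\phi$ from $W$ to a finite $2$-group with $\phi(g)\neq\phi(\kappa(g))$. The homomorphism $(\phi,\phi\kappa)$ sends $P$ into the diagonal and $g$ outside it. So the image of $L\cap P$ is a proper subgroup of the image of $L$. The latter is a finite $2$-group, in which every proper subgroup lies in a subgroup of index $2$. $\Box$

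\medskip

Put $H_0=H\cap[W,W]$. Let $E$ be the set of $H_0$-orbits of walls skewered by $H$. It is finite by Lemma~\ref{skewer}(1).

\begin{prop}\label{family}
There are $H$-sets $\Omega_\tau$, $\tau\in S_3^E$, whose cardinalities are bounded in terms of $\Gamma$ alone, with the following properties.

{\rm(1)} The function $\fix_H(\Omega_\tau)$ is non-degenerate.

{\rm(2)} Let $L\leqslant H$ be finitely generated, and suppose that $\fix_L(\Omega_\tau)$ is non-degenerate. Then every $H$-orbit of walls skewered by $H$ contains a wall skewered by $L$.
\end{prop}

\demo Walls with the same label $s$ do not cross, so their restriction quotient is a tree $T_s$. The group $[W,W]$ acts on $T_s$ without inversions, since it preserves the parity of the number of letters $s$ in a vertex. An element of $[W,W]$ skewers an edge of $T_s$ exactly when it is hyperbolic and this edge lies on its axis. Hence a finitely generated subgroup of $[W,W]$ either skewers no edge and fixes a vertex, or skewers exactly the edges of its minimal subtree; see~\cite{Serre}.

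Suppose that $H_0$ skewers an edge of $T_s$, and let $\Theta_s$ be the quotient by $H_0$ of its minimal subtree. Then $H_0$ is the fundamental group of a graph of groups on $\Theta_s$. The set $E$ is the disjoint union of the edge sets of these graphs $\Theta_s$. We orient the edges arbitrarily.

If a vertex $v$ of $\Theta_s$ has valency $1$, then by minimality the adjacent edge group is a proper subgroup of the vertex group. By Lemma~\ref{two}, there is a homomorphism $\chi_v$ from the vertex group onto $\langle(2\,3)\rangle\leqslant S_3$ which is trivial on the edge group. For all other vertices, let $\chi_v$ be trivial.

Given $\tau$, we evaluate paths in this graph of groups in $S_3$. We apply $\chi_v$ to the elements of the vertex group at $v$, and we replace $e$ by $\tau_e^{-1}$ and $\overline e$ by $\tau_e$. All edge groups are sent to $1$, so the defining relations are respected. This gives an action of $H_0$ on $\{1,2,3\}$. A fixed point, transported along paths from the base vertex, is the same as a map $f$ in Lemma~\ref{graph}. So $H_0$ has $c_{\Theta_s}(\tau)$ fixed points.

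Let $L_0\leqslant H_0$ be finitely generated. Inside the minimal subtree of $H_0$, it preserves a subtree, possibly one vertex, whose edges are all skewered by $L_0$. Its elements are therefore represented by paths $pqp^{-1}$, where $p$ is fixed and $q$ stays in the image of this subtree. So the number of fixed points of $L_0$ in $\{1,2,3\}$ depends only on those $\tau_e$ for which the orbit $e$ contains a wall skewered by $L_0$.

Let $\Omega^0_\tau$ be the direct product of these three-element $H_0$-sets, the empty product being one point. We coinduce it to $H$:
$$\Omega_\tau=\{f:H\to\Omega^0_\tau\mid f(h_0x)=h_0f(x)\text{ for }h_0\in H_0\},\qquad(hf)(x)=f(xh).$$
Then $|\Omega_\tau|\leqslant3^{|S|\cdot|H:H_0|}$, and $|H:H_0|\leqslant2^{|S|}|A|$. For $L\leqslant H$ we have
$$\fix_L(\Omega_\tau)=\prod_{x\in H_0\backslash H/L}\fix_{H_0\cap xLx^{-1}}(\Omega^0_\tau).$$
For $L=H$ this equals $\prod_sc_{\Theta_s}(\tau)$, and Lemma~\ref{graph} gives (1).

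Suppose that $L$ skewers no wall in some $H$-orbit of walls skewered by $H$. Then the same holds for all groups $H_0\cap xLx^{-1}$. So $\fix_L(\Omega_\tau)$ is independent of the coordinates belonging to this orbit. This gives (2). $\Box$

\subsection{Proof of Theorem~\ref{scs} in case (b)}

For a finitely generated $L\leqslant\Gamma$, let $\nu(L)$ be the number of $L$-orbits of walls skewered by $L$. This number is invariant under conjugation.

Let $H,K$ be non-conjugate subgroups of size at most $n$. By Lemma~\ref{hopf}, we can choose the names so that $\nu(K)\leqslant\nu(H)$ and, in case of equality, $K$ is not conjugate into $H$. We apply the previous two subsections to $H$, with $m=\|H\|$.

\begin{lem}\label{top}
Let $L\leqslant D$ be finitely generated, with $\nu(L)\leqslant\nu(H)$. If $\fix_{\theta(L)}(\Omega_\tau)$ is non-degenerate, then $\nu(L)=\nu(H)$ and $L$ is conjugate to $\theta(L)$.
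\end{lem}

\demo Let $\mathcal O_1,\dots,\mathcal O_{\nu(H)}$ be the $H$-orbits of walls skewered by $H$. These walls cross $Y$. So the $RH$-invariant sets $\M_i=R\,\mathcal O_i$ contain no mirrors, and they are pairwise disjoint by Lemma~\ref{orbits}.

Let $y\in Y$ and $g\in L$. By~(\ref{equiv}), $\pi$ sends a geodesic from $y$ to $gy$ to a path from $y$ to $\theta(g)y$. Each edge is either collapsed or replaced by an $R$-translate. Hence
$$d_{\mathcal O_i}(y,\theta(g)y)\leqslant d_{\M_i}(y,gy).$$
By Proposition~\ref{family}(2), $\theta(L)$ skewers a wall in each $\mathcal O_i$. Applying Lemma~\ref{skewer}(2) twice, we see that $L$ skewers a wall in each $\M_i$. This accounts for $\nu(H)$ different $L$-orbits. Therefore $\nu(L)=\nu(H)$, and $L$ skewers no mirror. Lemma~\ref{tile} completes the proof. $\Box$

\medskip

Let $D$ act on $\Omega_\tau$ through $\theta$, and let $Z_\tau=\Gamma\times_D\Omega_\tau$ be the induced $\Gamma$-set. It has at most $Cn$ points, where $C$ depends only on $\Gamma$. For any subgroup $L\leqslant\Gamma$,
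$$\fix_L(Z_\tau)=\sum_{gD\,:\ L^g\leqslant D}\fix_{\theta(L^g)}(\Omega_\tau).$$
For $L=K$, every summand is degenerate, by Lemma~\ref{top} and our choice of names.

For $L=H$, consider a non-degenerate summand. By Lemma~\ref{top}, $\theta(H^g)$ is a conjugate of $H$ contained in $H$. By Lemma~\ref{hopf}, it equals $H$. So every non-degenerate summand equals $\fix_H(\Omega_\tau)$. The coset $D$ provides one such summand, by Proposition~\ref{family}(1).

Thus $\fix_H(Z_\tau)$ is non-degenerate, while $\fix_K(Z_\tau)$ is degenerate. Hence they differ for some $\tau$. $\Box$

\subsection{Folding and traces}

We use the geometric representation of $W$ with a parameter $T$. On the free $\mathbb Z[T]$-module with basis $(b_s)_{s\in S}$, define a symmetric bilinear form by
$$\langle b_s,b_t\rangle=\begin{cases}2&\text{if }s=t,\\0&\text{if $s$ and $t$ are adjacent},\\-T&\text{otherwise.}\end{cases}$$
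The formulas $\rho(s)v=v-\langle b_s,v\rangle b_s$ and $\rho(a)b_s=b_{a(s)}$ define a representation $\rho$ of $\Gamma$ which preserves this form. We call a polynomial {\it growing} if it is non-constant and its leading coefficient is positive.

If the oriented edge $(x,xs)$ enters a halfspace $\hh$, we put $\alpha(\hh)=\rho(x)b_s$. This does not depend on the edge, since $W_{\lk(s)}$ fixes $b_s$. We have $\alpha(g\hh)=\rho(g)\alpha(\hh)$, and passing to the complementary halfspace changes the sign of $\alpha$. The reflection $\sigma$ in the wall of $\hh$ acts by $v\mapsto v-\langle\alpha(\hh),v\rangle\alpha(\hh)$. Therefore
\begin{equation}\label{trace}
\tr\rho(g)=\tr\rho(\sigma g)+\langle\alpha(\hh),\alpha(g\hh)\rangle\qquad\text{for all }g\in\Gamma.
\end{equation}

\begin{lem}\label{roots}
If the walls of $\hh$ and $\kk$ coincide or cross, then $\langle\alpha(\hh),\alpha(\kk)\rangle$ is constant. If $\kk\subsetneq\hh$, then it is growing.
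\end{lem}

\demo For equal walls the value is $\pm2$. Crossing walls pass through a common square, so the value is $0$.

Let $\kk\subsetneq\hh$. Take a geodesic whose first edge enters $\hh$ and whose last edge enters $\kk$. Let $s_0s_1\dots s_k$ be its label, where $k\geqslant1$. Put $c_{ij}=-\langle b_{s_i},b_{s_j}\rangle\in\{-2,0,T\}$. Expanding the reflections, we get
$$\langle\alpha(\hh),\alpha(\kk)\rangle=-\langle b_{s_0},\rho(s_1\cdots s_{k-1})b_{s_k}\rangle=\sum_{0=i_0<i_1<\dots<i_j=k}c_{i_0i_1}\cdots c_{i_{j-1}i_j}.$$

We claim that some term is nonzero. Call an index $i$ reachable if there is a sequence $0=i_0<\dots<i_j=i$, with $j\geqslant0$, whose consecutive factors are all nonzero. If $i<i'$, the index $i$ is reachable, and $i'$ is not, then $s_i$ and $s_{i'}$ are adjacent. So, by commutations, we can move all letters with unreachable indices to the front. If $k$ were unreachable, the resulting geodesic would enter $\kk$ before $\hh$, which is impossible. This proves the claim.

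Between two equal letters of a reduced word there is a letter which does not commute with them. So, if a nonzero term has a factor $-2$, we can insert an index and obtain a term in which this factor is replaced by $T^2$. Thus every term of maximal degree is a positive power of $T$ with coefficient $1$. $\Box$

\medskip

For $g\in RH$ we put
$$\delta(g)=\tr\rho(g)-\tr\rho(\theta(g))\in\mathbb Z[T].$$
This is a class function on $RH$.

\begin{prop}\label{delta}
For every $g\in RH$, the polynomial $\delta(g)$ is constant or growing. If $g$ skewers a mirror, then $\delta(g)$ is growing.
\end{prop}

\demo Let $\hh$ be a halfspace of a mirror with reflection $\sigma$. Then $\theta(\sigma g)=\theta(g)$, and~(\ref{trace}) gives
\begin{equation}\label{step}
\delta(g)=\delta(\sigma g)+\langle\alpha(\hh),\alpha(g\hh)\rangle.
\end{equation}

We prove the first assertion by induction on $\mu(g)=\min_xd(x,gx)$. Let the minimum be attained at $x$. If no mirror separates $x$ from $gx$, then $g$ stabilizes a tile. In this case $g$ is conjugate to $\theta(g)$, and $\delta(g)=0$.

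Otherwise, a geodesic $[x,gx]$ contains an edge dual to a mirror. For every vertex $z$ on this geodesic, the path $[z,gx]\cup g[x,z]$ has length $\mu(g)$ and is therefore a geodesic. So we may assume that the first edge $(x,x')$ of $[x,gx]$ enters a halfspace $\hh$ of a mirror. Then $\mu(\sigma g)<\mu(g)$. By induction, it remains to show that the last term in~(\ref{step}) is constant or growing.

We may assume that $\hh$ and $g\hh$ have different walls. The geodesic $[x',gx]\cup(gx,gx')$ enters $g\hh$ along its last edge. So $x'\notin g\hh$, and hence $x\notin g\hh$. Also $gx\in\hh$, and hence $gx'\in\hh$. Thus $x$ lies in neither of $\hh,g\hh$, and $gx'$ lies in both. It follows that either the two walls cross, or $\hh$ and $g\hh$ are strictly nested. Lemma~\ref{roots} completes the induction.

Finally, suppose that $g\hh\subsetneq\hh$ for a halfspace $\hh$ of a mirror. Then the last term in~(\ref{step}) is growing, and $\delta(\sigma g)$ is constant or growing. So $\delta(g)$ is growing. $\Box$

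\subsection{Proof of Theorem~\ref{sics} in case (b)}

Below, $C_1,C_2,\dots$ depend only on $\Gamma$. We apply Section~\ref{fold} to $H$, with $m=\|H\|$. Choose representatives $g_i$ of the cosets $gD$ with $K^g\leqslant D$, and put $K_i=K^{g_i}$. There are at most $C_1m$ of them.

No $K_i$ is conjugate into $H$. By Lemma~\ref{tile}, each $K_i$ skewers a mirror. By Proposition~\ref{delta}, the function $\delta$ does not vanish identically on $K_i$.

Choose a symmetric generating set of $K_i$ whose elements move some vertex $x_i$ by at most $\ell$. The value $\delta(k)$ is a linear function of the pair $(\rho(k),\rho(\theta(k)))$. These pairs lie in an algebra of dimension $2|S|^2$ over $\mathbb Q(T)$. The span of the pairs coming from products of at most $j$ generators grows strictly with $j$ until it stabilizes. Hence $\delta(k_i)\neq0$ for some product $k_i$ of at most $2|S|^2$ generators.

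The element $k_i$ moves $x_i$ by at most $2|S|^2\ell$. By~(\ref{equiv}), $\theta(k_i)$ moves $\pi(x_i)$ by at most the same amount. So both are conjugate to elements $wa$, where $a\in A$ and $w\in W$ has length at most $2|S|^2\ell$. It follows that $\delta(k_i)$ has degree at most $C_2\ell$ and coefficients of absolute value at most $C_2^{\ell}$. It also follows that the number $q$ of different polynomials $\delta(k_i)$ satisfies
$$q\leqslant\min\{C_1m,\ C_2^{\ell}\}.$$

Let $f$ be the product of these $q$ polynomials. It has degree at most $C_2q\ell$, and its leading coefficient has absolute value at most $C_2^{q\ell}$. By Chebyshev's estimates for products of primes, there is a prime $p$ which does not divide this coefficient and satisfies
$$\deg f<p\leqslant C_3(q+1)\ell.$$
Choose $t\in\mathbb F_p$ with $f(t)\neq0$. Let $\overline\rho:\Gamma\to GL_{|S|}(\mathbb F_p)$ be the specialization of $\rho$ at $T=t$, and put
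$$D_1=\{g\in D\mid\overline\rho(g)=\overline\rho(\theta(g))\}.$$
This subgroup contains $H$, and $|D:D_1|\leqslant p^{|S|^2}$. So $|\Gamma:D_1|$ satisfies both bounds in the theorem.

If $K^g\leqslant D_1$, then $g\in g_iD$ for some $i$, and so a $D$-conjugate of $k_i$ lies in $D_1$. Then $\delta(k_i)$ vanishes at $t$, a contradiction. Thus $D_1$ contains no conjugate of $K$. Consequently, the quotient of $\Gamma$ by the normal core of $D_1$ into-separates $K$ from $H$.

To estimate its order, let $N\leqslant D_1$ be the kernel of $(\overline\rho,\overline\rho\theta)$ on $D$, and put $j=|\Gamma:D|$. The group $\Gamma$ acts on $\Gamma/N$ through a subgroup of $(D/N)\wr S_j$. So the normal core of $D_1$ has index at most $p^{2|S|^2j}\,j!\leqslant(2m\ell)^{C_4m}$. $\Box$

\section{SCS- and SICS-bounds for hyperbolic groups}

\subsection{From cube complexes to extended Coxeter groups}

Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$. We call a normal subgroup $N$ of finite index {\it suitable} if the following conditions hold.
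\begin{enumerate}
\item[(S1)] $N$ acts freely on the vertices, and different edges with a common vertex are dual to walls from different $N$-orbits.
\item[(S2)] If two edges with a common vertex are dual to walls $\mm,\mm'$, and $\mm$ crosses an $N$-translate of $\mm'$, then these edges span a square.
\end{enumerate}
Both conditions pass to smaller normal subgroups of finite index. The next lemma is the equivariant form of the construction in~\cite{HW}.

\begin{lem}\label{embed}
Let $N$ be suitable. Let $W$ be the right-angled Coxeter group whose generators are the $N$-orbits of walls, two orbits being adjacent if they contain crossing walls. Then the projection $G\to G/N$ lifts to an embedding $G\to W\rtimes(G/N)$. Moreover, $X$ embeds equivariantly as a convex subcomplex in the Davis complex of $W$, so that each edge is labeled by the orbit of its wall.
\end{lem}

\demo By (S1), no orbit is adjacent to itself. Fix a vertex $o$, and let $j(x)\in W$ be the label of a path from $o$ to $x$. This is well defined, since $X$ is simply connected and the boundary of each square reads a relator. By (S1) and (S2), $j$ extends to a local isometry of CAT(0) cube complexes. So it is an embedding with convex image. The map $g\mapsto j(go)\cdot gN$ is a homomorphism which makes $j$ equivariant. Its kernel lies in $N$ and fixes $o$, so it is trivial. $\Box$

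\medskip

From now on $G$ is hyperbolic. We need two known theorems.

\begin{thm}{\rm(I.~Agol~\cite{Agol}; see also~\cite{HW}.)}\label{agol}
The group $G$ has a torsion-free subgroup of finite index whose quotient of $X$ is a special cube complex. All quasiconvex subgroups of $G$ are separable.
\end{thm}

\begin{thm}{\rm(Boggi and Zalesskii \cite[Section~6]{BZ}.)}\label{bz}
In a hyperbolic virtually compact special group, any two non-conjugate finite subgroups are distinguished in some finite quotient.
\end{thm}

Theorem~\ref{agol} provides a suitable subgroup. Indeed, (S2) is the absence of inter-osculation, which is part of specialness. For (S1), consider a wall $\mm$ with stabilizer $P$. The elements $g\notin P$, for which $\mm$ and $g\mm$ have dual edges with a common vertex, form finitely many double cosets $PgP$. Since $P$ is quasiconvex and hence separable, some normal subgroup of finite index avoids them. It suffices to do this for one wall in each $G$-orbit.

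\subsection{An embedding without new conjugacies}

\begin{prop}\label{frattini}
There is an embedding of $G$ in an extended Coxeter group $\Gamma'$, and an equivariant convex embedding of $X$ in its Davis complex, such that any two subgroups of $G$ which are conjugate in $\Gamma'$ are conjugate in $G$.
\end{prop}

\demo We proceed in four steps.

\medskip

1) {\it Construction of $\Gamma'$.} By Lemma~\ref{embed}, we may assume that $G\leqslant\Gamma=W\rtimes A$ and that $X$ is convex in the Davis complex $\Sigma$. We apply Section~\ref{fold} with $H=G$ and $Y=X$. This gives the folding $\pi$, a subgroup $\Gamma_1=RG$ of finite index in $\Gamma$, and a retraction $\theta:\Gamma_1\to G$.

The group $G$ has finitely many conjugacy classes of finite subgroups. By Theorem~\ref{bz}, there is a normal subgroup $G_0$ of finite index such that these classes remain distinct in $G/G_0$. In particular, $G_0$ is torsion-free.

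Choose a fully invariant subgroup $N$ of finite index in $W$ with $N\leqslant\theta^{-1}(G_0)$. It is normal in $\Gamma$. Since $N$ preserves labels, it is suitable for the action of $\Gamma_1$ on $\Sigma$. A second application of Lemma~\ref{embed} gives
$$G\leqslant\Gamma_1\leqslant\Gamma'=W'\rtimes(\Gamma_1/N),\qquad X\subseteq\Sigma\subseteq\Sigma'.$$

Suppose that $K$ and $K^\gamma$ lie in $G$, where $\gamma\in\Gamma'$. Write $\gamma=u\gamma_1$ with $u\in W'$ and $\gamma_1\in\Gamma_1$. Then $K^u\leqslant\Gamma_1$, and
\begin{equation}\label{cong}
k^u\equiv k\pmod N\qquad\text{for all }k\in K.
\end{equation}
We have $K^\gamma=\theta(K^\gamma)=\theta(K^u)^{\theta(\gamma_1)}$. So it suffices to show that $\theta(K^u)$ and $K$ are conjugate in $G$. By~(\ref{cong}), they have the same image in $G/G_0$. This settles the case of finite $K$. Now let $K$ be infinite.

\medskip

2) {\it Replacing $u$ by an element of $W$.} The convex subcomplexes $X$ and $u\Sigma$ of $\Sigma'$ are $K$-invariant. Let $P$ be the intersection of $X$ with all halfspaces that contain $u\Sigma$ and meet $X$. It is convex and $K$-invariant. It is nonempty, because it contains the nearest point projection to $X$ of any vertex of $u\Sigma$. Every wall that crosses $P$ also crosses $u\Sigma$. Hence the nearest point projection $p:P\to u\Sigma$, which is $K$-equivariant, takes each edge to an edge dual to the same wall.

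The map $\psi=u^{-1}p:P\to\Sigma$ therefore preserves $W'$-labels. In other words, the walls of $\Sigma$ dual to an edge $e$ of $P$ and to $\psi(e)$ lie in the same $N$-orbit. In particular, $\psi$ preserves $W$-labels. As $P$ is connected, there is $v\in W$ with $\psi(y)=v^{-1}y$ for all $y\in P$.

For $k\in K$ we have $k^u\psi(y)=\psi(ky)=k^v\psi(y)$. So the elements $k^u,k^v\in\Gamma$ agree on a vertex. By~(\ref{cong}), they have the same image in $A$. Since $W$ acts freely on vertices, $k^u=k^v$.

\medskip

3) {\it Decomposing $v$.} Let $I$ be the set of $W$-labels of the edges of $P$. Fix $x\in P$, so that $P\subseteq xW_I$, and put
$$J=\bigcap_{s\in I}\st(s),\qquad U=xW_Jx^{-1}.$$
For $y\in P$, let $z_y$ be the image of $y^{-1}vy$ in $W/N$. If $\{y,ys\}$ is an edge of $P$, then $v$ preserves the $N$-orbit of its wall. So $z_y$ lies in the image of $W_{\st(s)}$. In particular, $z_y$ commutes with the image of $s$, and $z_{ys}=z_y$. Thus $z_y$ does not depend on $y$, and $z_x$ lies in the image of $W_{\st(s)}$ for every $s\in I$.

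Since $N$ is fully invariant, the retractions $W\to W_{\st(s)}$, $s\in I$, induce endomorphisms of $W/N$. They all fix $z_x$, and their composition is induced by the retraction onto $W_J$. Hence $z_x$ lies in the image of $W_J$. This means that $v=v_0n$ with $v_0\in U$ and $n\in N$.

\medskip

4) {\it Eliminating $v_0$.} Let $k\in K$. Its image in $A$ preserves $I$, and hence $J$. Moreover, $kx\in xW_I$, and $W_I$ centralizes $W_J$. Therefore $k$ normalizes $U$. So the element $c=k^{-1}k^{v_0}$ lies in $U$. By~(\ref{cong}) and Step 2), it also lies in $N$.

We have $\theta(c)\in Rc\subseteq W$. By~(\ref{letters}) and~(\ref{equiv}), $\theta(c)x=\pi(cx)\in xW_J$. Thus $\theta(c)\in U\cap G_0$.

The infinite group $K\cap W\cap G_0$ lies in $xW_Ix^{-1}$. Take an element $b\neq1$ in it. Then $b$ has infinite order and commutes with $\theta(c)$. The group $W_I\cap W_J=W_{I\cap J}$ is finite, since its generators commute. So, if $\theta(c)\neq1$, then $b$ and $\theta(c)$ generate $\mathbb Z^2$. This is impossible in a hyperbolic group.

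Hence $\theta(c)=1$, and $\theta(k^u)=\theta((kc)^n)=k^{\theta(n)}$ for every $k\in K$. Thus $\theta(K^u)=K^{\theta(n)}$. $\Box$

\subsection{Proof of Theorems~\ref{scs} and~\ref{sics} in case (a)}

Embed $G$ in $\Gamma'$ as in Proposition~\ref{frattini}. Since $X$ is convex in $\Sigma'$, the sizes and lengths of subgroups do not increase.

Non-conjugate subgroups of $G$ remain non-conjugate in $\Gamma'$. We apply case (b) of Theorem~\ref{scs} and restrict the resulting action to $G$.

Suppose that $K$ is not conjugate into $H$ in $G$. If $K^\gamma\leqslant H$ for some $\gamma\in\Gamma'$, then Proposition~\ref{frattini}, applied to $K$ and $K^\gamma$, gives a contradiction. So case (b) of Theorem~\ref{sics} applies. We intersect the resulting subgroup with $G$ and restrict the resulting homomorphism to $G$. $\Box$

\section{Lower bounds}

\subsection{Proof of Theorem~\ref{lower}(1)}

Let $K$ be a quasiconvex non-abelian free subgroup of $G$, and put $c=\|K\|$. If $G$ is free, we take $K=G$. Choose an epimorphism $K\to S_n$, and let $H$ be the preimage of a point stabilizer. Then $H$ is a maximal subgroup of index $n$ in $K$, and $\|H\|\leqslant cn$. Since $K$ is separable, Lemma~\ref{hopf} shows that $K$ is not conjugate into $H$.

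Let $\phi$ be a homomorphism from $G$ to a finite group with $\phi(H)\neq\phi(K)$. By maximality, $K\cap\ker\phi$ lies in $H$, and hence in the normal core of $H$ in $K$. So $\phi(K)$ maps onto $S_n$, and $|\phi(G)|\geqslant n!$. $\Box$

\subsection{Proof of Theorem~\ref{lower}(2)}

A {\it law} for a group is a nontrivial word $\lambda(x,y)$ which vanishes on all pairs of its elements. We use the following known facts. Facts (L1) and (L4) rely on the classification of finite simple groups.
\begin{enumerate}
\item[(L1)] $S_k$ has a law of length $\exp(O(\log^5k))$ (G.~Kozma and A.~Thom~\cite{KT}).
\item[(L2)] Given $q$ nontrivial words in $x,y$ of length at most $l$, there is a nontrivial word of length $O(q^2l)$ which vanishes wherever one of them vanishes~\cite{KT}.
\item[(L3)] A finite solvable group of composition length $k$ has derived length at most $3\log_2k+9$ (S.~Glasby~\cite{Gl}). Hence it has a law of length $O(k^{6})$.
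\item[(L4)] For all but finitely many non-abelian, non-alternating finite simple groups $T$, the element orders in ${\rm Aut}(T)$ do not exceed the least degree of a faithful action of $T$ \cite[Theorem~1.1]{GMPS}.
\end{enumerate}
Also, laws of lengths $a$ and $b$ for a normal subgroup and for the quotient give a law of length at most $a(b+2)$ for the whole group. To see this, substitute into the first law the second law and its conjugate by a generator that does not commute with it.

\begin{lem}\label{law}
There is a constant $C_0$ such that, for all $m,s\geqslant2$, the subgroups of $S_s$ of order at most $s^m$ have a common law of length at most $s^{C_0}\exp(C_0\log^5m)$.
\end{lem}

\demo Put $k=\lceil m\log_2s\rceil$, and let $P$ be such a subgroup. It has at most $k$ composition factors, and its non-abelian alternating composition factors have degree at most $k$.

Every composition factor $T$ of $P$ embeds in $S_s$. Indeed, take a minimal subgroup of $P$ which maps onto $T$. The stabilizer in it of a non-fixed point maps to a proper subgroup of $T$ of index at most $s$.

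Let $P_1$ be the solvable radical of $P$, and let $T_i$ be the simple factors of the socle of $P/P_1$. Let $P_2$ be the kernel of the action of $P$ on the set of these factors. Then $P/P_2$ embeds in $S_k$, and $P_2/P_1$ embeds in $\prod{\rm Aut}(T_i)$. By (L4), each ${\rm Aut}(T_i)$ either embeds in $S_k$ or has element orders at most $c_0s$, where $c_0$ is an absolute constant.

We apply (L2) to the law for $S_k$ and to the powers $x^j$, $1\leqslant j\leqslant c_0s$. This gives a law for $P_2/P_1$. We combine it with the laws for $P_1$ and $P/P_2$ from (L3) and (L1). The resulting law depends only on $m$ and $s$, and it has length $s^{O(1)}\exp(O(\log^5k))$. Finally, $\log^5k=O(\log^5m+\log s)$. $\Box$

\medskip

Let $\lambda(x,y)$ be this law. After exchanging the variables if necessary, we may assume that its reduced form involves $y$. Let $a,t$ be two basis elements of the free group $F$, and put
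$$a_i=t^iat^{-i},\qquad H=\langle a_0,\dots,a_{m-1}\rangle,\qquad K=\langle a_0\,\lambda(a_{m-1},a_m)\rangle.$$
Then $\|H\|=m$ and $\ell(K)\leqslant2m+3|\lambda|$.

The elements $a_i$, $i\in\mathbb Z$, freely generate the normal closure of $a$ in the retract $\langle a,t\rangle$, and conjugation by $t$ shifts their indices. In this basis, the generator of $K$ is cyclically reduced and involves both $a_0$ and $a_m$. So $K$ is not conjugate into $H$.

Let $\phi:F\to Q$ be a homomorphism with $|Q|\leqslant s^m$. For $j\geqslant1$ put
$$A_j=\phi(\langle a_{m-j},\dots,a_{m-1}\rangle),\qquad B_j=\phi(\langle a_{m-j},\dots,a_m\rangle).$$
Since $B_j$ is conjugate to $A_{j+1}$, we have
$$\prod_{j=1}^m|B_j:A_j|=|A_{m+1}|/|A_1|\leqslant s^m.$$
So $|B_j:A_j|\leqslant s$ for some $j\leqslant m$. By Lemma~\ref{law}, the element $\phi(\lambda(a_{m-1},a_m))$ of $B_j$ acts trivially on $B_j/A_j$. Hence it lies in $A_j\leqslant\phi(H)$, and $\phi(K)\leqslant\phi(H)$.

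It remains to take $s=\lfloor\ell^{1/(2C_0)}\rfloor$. If $C$ is large enough and $\ell\geqslant\exp(C\log^5m)$, then $s\geqslant2$, $\ell(K)\leqslant\ell$, and $s^m\geqslant\ell^{cm}$ with $c=1/(4C_0)$. $\Box$

\end{document}
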